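\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\usepackage{enumitem}
\usepackage[capitalize]{cleveref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\crefname{thm}{Theorem}{Theorems}
\crefname{cor}{Corollary}{Corollaries}
\crefname{lem}{Lemma}{Lemmas}
\crefname{prop}{Proposition}{Propositions}

\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Pk}{Pk}
\DeclareMathOperator{\mob}{mob}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\U}{\mathsf U}
\newcommand{\D}{\mathsf D}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathcal E}
\newcommand{\Odd}{\mathcal O}
\newcommand{\floor}[1]{\lfloor#1\rfloor}

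\numberwithin{equation}{section}
\allowdisplaybreaks

\title[The ballot and arcsine laws over odd families]
{The ballot and arcsine laws over sorting networks and other odd families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The proportion of ballot permutations of length $n$ is the probability that a symmetric random walk stays positive for $\floor{n/2}$ steps. We show that this is one case of a general principle. Call a family of words or tableaux odd if its descent generating function is a polynomial in the odd power sums. Then every distribution-free law for the signs of a symmetric random walk, such as the discrete arcsine law, holds exactly over every odd family. For the proof we determine all these laws; among all functions of $m$ signs they have codimension of order $2^m/\sqrt m$. As corollaries, (i)~the ballot reduced words of the longest permutation are counted by the hook length formula with $n!$ replaced by the number of odd order permutations, (ii)~we find all shapes, conjugacy classes and stationary one-dependent sequences that obey the ballot law, and (iii)~the inverse peak set has the same distribution over ballot permutations as over odd order permutations.
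\end{abstract}

\maketitle

\section{Introduction}

Bertrand's ballot problem~\cite{Ber87} asks how likely the winner of an election is to lead throughout the count. Sparre Andersen~\cite{SA53} discovered that for random walks such questions can have answers that do not depend on the steps. By a \emph{symmetric law} we always mean an atomless probability measure on~$\R$ that is invariant under $x\mapsto-x$. If $S_1,S_2,\dots$ are the partial sums of independent steps with a common symmetric law, then
\begin{equation}\label{arcsine}
\PP(\text{exactly $k$ of $S_1,\dots,S_m$ are positive})=u_ku_{m-k},
\quad\text{where } u_k=\frac1{4^k}\binom{2k}{k};
\end{equation}
see also \cite[Chapter XII]{Fel71}. This is the \emph{discrete arcsine law}. In particular, the walk stays positive for $m$ steps with probability $u_m$.

A permutation is \emph{ballot} if none of its prefixes has more descents than ascents. The same numbers $u_m$ appear in the enumeration of these permutations~\cite{BDN10}.

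\begin{thm}[Bernardi, Duplantier and Nadeau]\label{thm:BDN}
The symmetric group $\mathcal S_n$ contains $b_n=n!\,u_{\floor{n/2}}$ ballot permutations, and equally many permutations of odd order.
\end{thm}

Note that $b_{2m}=(2m-1)!!^2$ and $b_{2m+1}=(2m+1)b_{2m}$ are odd integers. Spiro~\cite{Spi20} conjectured a refinement of \cref{thm:BDN} by descents. Wang and Zhao~\cite{WZ20} proved it with their reversal-concatenation map, and Lin, Wang and Zhao~\cite{LWZ22} gave a bijective proof.

Over the whole group $\mathcal S_n$, there is a geometric reason for the agreement with \cref{arcsine}. By a volume-preserving map of Stanley~\cite{Sta77}, the descent numbers of the prefixes of a random permutation are distributed as the integer parts of the partial sums of independent uniform variables. A conjugacy class, or the set of reduced words of a permutation, comes with no such independent steps. We show that many of these sets nevertheless obey \cref{arcsine} exactly, together with every other law of its kind.

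The \emph{signature} $\sig(\pi)$ of a word $\pi_1\dotsm\pi_n$ with distinct adjacent letters is the word in $\{\U,\D\}^{n-1}$ whose $i$th letter is $\D$ if and only if $\pi_i>\pi_{i+1}$. For a standard Young tableau, the $i$th letter is $\D$ if and only if $i+1$ lies in a lower row than $i$. The \emph{height} $\hgt(w)$ of a signature $w$ is its number of letters $\U$ minus its number $\des(w)$ of letters $\D$. For $2m\le n$, the \emph{sign sequence} of $w$ is
\[
\sgn_m(w)=(e_1,\dots,e_m)\in\{+,-\}^m,
\quad\text{where $e_j$ is the sign of $\hgt(w_1\dotsm w_{2j-1})$}.
\]
Thus $e_j$ records whether ascents or descents are in the majority in $\pi_1\dotsm\pi_{2j}$. An object is \emph{ballot} if all prefixes of its signature have nonnegative height, or equivalently, if all $\floor{n/2}$ signs are positive.

A \emph{family} of order $n$ is a nonempty finite set $X$ with a map $\sig\colon X\to\{\U,\D\}^{n-1}$. Its \emph{descent generating function} is
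\[
F_X=\sum_{\pi\in X}F_{\sig(\pi)},
\]
where $F_w$ is the fundamental quasisymmetric function with descent set $\{i\colon w_i=\D\}$. We call $X$ \emph{odd} if $F_X$ is a polynomial in the odd power sums $p_1,p_3,p_5,\dots$. For instance, $\mathcal S_n$ is odd since $F_{\mathcal S_n}=p_1^n$. A function $\phi\colon\{+,-\}^m\to\R$ is \emph{distribution-free with value $c$} if
\[
\EE\,\phi(\sgn S_1,\dots,\sgn S_m)=c
\]
for every symmetric law of the steps. Our main result is the following.

\begin{thm}\label{thm:main}
Let $X$ be an odd family of order $n\ge2m$. If $\phi\colon\{+,-\}^m\to\R$ is distribution-free with value $c$, then
\[
\frac1{|X|}\sum_{\pi\in X}\phi\bigl(\sgn_m(\sig(\pi))\bigr)=c.
\]
In particular, exactly $u_ku_{m-k}|X|$ members of $X$ have $k$ positive signs among the first $m$, and exactly $|X|\,b_n/n!$ members are ballot.
\end{thm}

This yields product formulas in several classical settings. A \emph{sorting network} on $r$ wires is a reduced word of the longest permutation in $\mathcal S_r$; see \cite{AHRV07} for their probabilistic study. We write $\Pk(\pi)=\{i\colon\pi_{i-1}<\pi_i>\pi_{i+1}\}$ for the peak set of a permutation.

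\begin{thm}\label{thm:count}
Let $n\ge1$.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=3pt]
\item If $n=\binom r2$, then the number of ballot sorting networks on $r$ wires is
\[
\frac{b_n}{1^{r-1}\,3^{r-2}\,5^{r-3}\dotsm(2r-3)^1}.
\]
\item Let $H(\nu)$ be the product of the hook lengths of a partition $\nu$ of $n$. There are exactly $b_n/H(\nu)$ ballot standard tableaux of shape $\nu$ if and only if $\nu$ is a staircase $(r-1,r-2,\dots,1)$.
\item Let $z(\rho)$ be the order of the centralizer of a permutation of cycle type $\rho\vdash n$. There are exactly $b_n/z(\rho)$ ballot permutations of cycle type $\rho$ if and only if the parts of $\rho$ are odd and distinct.
\item For every set $K$, there are as many ballot permutations $\pi\in\mathcal S_n$ with $\Pk(\pi^{-1})=K$ as odd order permutations $\pi\in\mathcal S_n$ with $\Pk(\pi^{-1})=K$. Both numbers equal $b_n/n!$ times the number of permutations in $\mathcal S_n$ with peak set $K$.
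\end{enumerate}
Moreover, the following families are odd, and so obey the arcsine law: the sorting networks on $r$ wires, the standard tableaux of a staircase shape, the permutations of a cycle type with distinct odd parts, and the permutations with a given inverse peak set.
\end{thm}

The strength of \cref{thm:main} depends on how many distribution-free functions there are, and its proof requires us to know all of them. Let $\E$ be the set of compositions of even length that are Lyndon words. For a composition $\alpha=(\alpha_1,\dots,\alpha_\ell)$ and a walk with step law $\mu$, put
\[
q_\mu(\alpha)=\PP(S_{\alpha_1}>0,\ S_{\alpha_1+\alpha_2}>0,\ \dots,\ S_{\alpha_1+\dots+\alpha_\ell}>0).
\]

\begin{thm}\label{thm:free}
For each $\phi\colon\{+,-\}^m\to\R$ there is a unique polynomial $G_\phi$ in variables $z_\lambda$, $\lambda\in\E$, such that for every symmetric law $\mu$,
\[
\EE\,\phi(\sgn S_1,\dots,\sgn S_m)=G_\phi\bigl(q_\mu(\lambda)\colon\lambda\in\E\bigr).
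\]
Hence $\phi$ is distribution-free if and only if $G_\phi$ is constant. The distribution-free functions form a vector space of dimension $2^m-N_m+1$, where $N_m$ counts the multisets of elements of $\E$ whose parts sum to at most $m$. Moreover, $N_m\sim C\,2^m/\sqrt m$ for a constant $C>0$.
\end{thm}

The proof of \cref{thm:free} gives an algorithm for $G_\phi$. It also shows that every distribution-free function owes this property to two algebraic relations, which make sense without any probability measure. We then construct an algebra in which the descents of an odd family satisfy the same two relations.

This work began with the observation that the reversal-concatenation identity of \cite{WZ20} lifts to symmetric functions; see \cref{rem:WZ}. The algebraic treatment of fluctuation theory goes back to Spitzer~\cite{Spi56}, Baxter~\cite{Bax60} and Cartier~\cite{Car72}. The first of our two relations, the product rule for the numbers $q_\mu(\alpha)$, is known: it is the character property studied by Menous, Novelli and Thibon~\cite{MNT13}, following work of \'Ecalle and Menous. Kabluchko and Tarasov~\cite{KT26} prove particular distribution-free laws by checking that certain jumps across hyperplanes vanish. We use such jumps in the opposite direction, to show that no law has been missed. Elizalde and Martinez~\cite{EM14} study a different classification problem, that of ordinal patterns which are equally likely in every walk. The link between ribbon Schur functions and one-dependent sequences is described by Borodin, Diaconis and Fulman~\cite{BDF10}.

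Our proofs are not bijective, and we obtain no product formula for the shapes and cycle types excluded in \cref{thm:count}.

\Cref{sec:pre} collects the facts that we quote. In \cref{sec:walk} we study the signs of random walks and prove \cref{thm:free}. \Cref{sec:main} is devoted to \cref{thm:main}. In \cref{sec:count} we derive \cref{thm:count} and treat one-dependent sequences.

\section{Preliminary}\label{sec:pre}

Let $\Lambda=\R[h_1,h_2,\dots]=\R[p_1,p_2,\dots]$ be the algebra of symmetric functions, with its usual inner product and the involution $\omega$ given by $\omega p_k=(-1)^{k-1}p_k$; see \cite[Chapter 7]{Sta99}. Put
\[
\Gamma=\R[p_1,p_3,p_5,\dots]
\quad\text{and}\quad
\I=(p_2,p_4,p_6,\dots).
\]
The products of power sums form an orthogonal basis of $\Lambda$, so the subalgebra $\Gamma$ is orthogonal to the ideal $\I$.

The \emph{ribbon Schur function} $r_w$ of a word $w\in\{\U,\D\}^{n-1}$ has degree $n$. These functions satisfy
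\begin{equation}\label{ribbon}
r_{\U^{j-1}}=h_j
\quad\text{and}\quad
r_vr_w=r_{v\U w}+r_{v\D w},
\end{equation}
where $v$ and $w$ may be empty. By induction on the number of letters $\D$, \cref{ribbon} determines them. We have $\omega r_w=r_{\bar w}$, where $\bar w$ is obtained from $w$ by exchanging $\U$ and~$\D$. Gessel~\cite{Ges84} showed that if $F_X$ is symmetric, then
\begin{equation}\label{gessel}
|\{\pi\in X\colon\sig(\pi)=w\}|=\langle F_X,r_w\rangle,
\end{equation}
and that $r_w$ is the descent generating function of $\{\pi\in\mathcal S_n\colon\sig(\pi^{-1})=w\}$.

A \emph{composition} $\alpha=(\alpha_1,\dots,\alpha_\ell)$ is a word in the positive integers. It has \emph{length} $\ell(\alpha)=\ell$ and \emph{weight} $|\alpha|=\alpha_1+\dots+\alpha_\ell$. Its set of partial sums is
\[
\Sigma(\alpha)=\{\alpha_1,\ \alpha_1+\alpha_2,\ \dots,\ |\alpha|\}.
\]
The map $\Sigma$ is a bijection from the compositions of weight at most $m$, including the empty one, to the subsets of $[m]=\{1,\dots,m\}$.

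A nonempty composition is \emph{Lyndon} if it is lexicographically smaller than all its other rotations. The elements of $\E$ of weight at most $5$ are
\[
(1,2),\quad(1,3),\quad(1,4),\quad(2,3),\quad(1,1,1,2).
\]
We need three standard facts; see \cite[Chapters 5 and 6]{Reu93}.
\begin{enumerate}[label=(L\arabic*),itemsep=3pt]
\item Every word is uniquely a concatenation of a weakly decreasing sequence of Lyndon words.
\item The shuffle product of these Lyndon factors is a positive multiple of the word itself, plus a combination of lexicographically smaller rearrangements of it.
\item For every Lyndon word $\lambda$, some Lie polynomial equals $\lambda$ plus a combination of lexicographically larger rearrangements of $\lambda$.
\end{enumerate}
We also use that every Lie polynomial is a linear combination of right-normed brackets $[a_1,[a_2,\dots,[a_{\ell-1},a_\ell]\dotsm]]$ of letters.

\section{Signs over symmetric random walks}\label{sec:walk}

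A \emph{formal walk} consists of a commutative $\R$-algebra $A$, not necessarily with a unit, together with
\begin{itemize}[itemsep=3pt]
\item a vector space decomposition $A=A_+\oplus A_-$ into two subalgebras, with projections $P_+$ and $P_-$;
\item an algebra homomorphism $\varepsilon\colon A\to\R$, and an element $\kappa\in A$ with $\varepsilon(\kappa)=1$.
\end{itemize}
For $e\in\{+,-\}^m$ and $\phi\colon\{+,-\}^m\to\R$, define
\[
\Pr(e)=\varepsilon\Bigl(P_{e_m}\bigl(\kappa\,P_{e_{m-1}}(\dotsm\kappa\,P_{e_1}(\kappa)\dotsm)\bigr)\Bigr)
\quad\text{and}\quad
\EE\,\phi=\sum_e\phi(e)\Pr(e).
\]
The numbers $\Pr(e)$ sum to $1$, but they may be negative. The formal walk is \emph{symmetric} if $\Pr(e)=\Pr(-e)$ for all $m$ and $e$.

Every symmetric law $\mu$ gives a symmetric formal walk. Take for $A$ the atomless finite signed measures on $\R$ under convolution, for $A_\pm$ those concentrated on the two open half-lines, for $\varepsilon$ the total mass, and $\kappa=\mu$. Then $\Pr(e)$ is the probability that $S_1,\dots,S_m$ have the signs $e_1,\dots,e_m$.

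\subsection{Reduction to Lyndon compositions of even length}

Fix a formal walk. For a composition $\alpha$, define $Z_\alpha$ recursively by
\[
Z_\emptyset=1
\quad\text{and}\quad
Z_{\alpha a}=P_+(\kappa^aZ_\alpha),
\]
where $\alpha a$ is $\alpha$ followed by the part $a$, and $1$ is an adjoined unit. Put $q(\alpha)=\varepsilon(Z_\alpha)$, with $q(\emptyset)=1$. Since $P_++P_-$ is the identity and $\varepsilon(\kappa)=1$, for every $m\ge|\alpha|$ we have
\begin{equation}\label{q:Pr}
q(\alpha)=\EE\,\chi_\alpha,
\end{equation}
where $\chi_\alpha(e)$ is $1$ if $e_i=+$ for all $i\in\Sigma(\alpha)$, and $0$ otherwise. For the walk of a law~$\mu$, this number is $q_\mu(\alpha)$. The functions $\chi_\alpha$ with $|\alpha|\le m$ form a basis of the space of functions on $\{+,-\}^m$.

\begin{lem}\label{lem:rel}
Let $\alpha$ and $\beta$ be compositions.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=3pt]
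\item The product $q(\alpha)q(\beta)$ is the sum of $q(\gamma)$ over the shuffles $\gamma$ of $\alpha$ and $\beta$, plus a linear combination of terms $q(\gamma)$ with $|\gamma|=|\alpha|+|\beta|$ and $\ell(\gamma)<\ell(\alpha)+\ell(\beta)$. The coefficients do not depend on the formal walk.
\item If the formal walk is symmetric and $\ell(\alpha)$ is odd, then
\[
2q(\alpha)=\sum_{\gamma\colon\Sigma(\gamma)\subsetneq\Sigma(\alpha)}(-1)^{\ell(\gamma)}q(\gamma).
\]
\end{enumerate}
\end{lem}

\begin{proof}
For $f,g\in A$, write $f_\pm=P_\pm f$ and $g_\pm=P_\pm g$. Then
\[
fg_++f_+g-fg=f_+g_+-f_-g_-.
\]
Since $A_+$ and $A_-$ are subalgebras, we obtain $f_+g_+=P_+(fg_++f_+g-fg)$. Taking $f=\kappa^aZ_\alpha$ and $g=\kappa^bZ_\beta$ gives
\[
Z_{\alpha a}Z_{\beta b}
=P_+\bigl(\kappa^aZ_\alpha Z_{\beta b}+\kappa^bZ_{\alpha a}Z_\beta-\kappa^{a+b}Z_\alpha Z_\beta\bigr).
\]
The first two terms reproduce the recursion for the shuffle product, and the third produces only shorter compositions of the same weight. By induction on the total length, (i) holds with $Z$ in place of $q$. Now apply $\varepsilon$.

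For (ii), symmetry shows that $q(\alpha)$ is also the total weight of the sequences that are negative on $\Sigma(\alpha)$. By inclusion-exclusion,
\[
q(\alpha)=\sum_{\gamma\colon\Sigma(\gamma)\subseteq\Sigma(\alpha)}(-1)^{\ell(\gamma)}q(\gamma).
\]
The term $\gamma=\alpha$ equals $-q(\alpha)$. Moving it to the left side proves (ii).
\end{proof}

Give the variable $z_\lambda$ the weight $|\lambda|$. For a polynomial $G$ in the variables $z_\lambda$, $\lambda\in\E$, write $G(q)$ for its value at $z_\lambda=q(\lambda)$.

\begin{prop}\label{prop:reduce}
For each $\phi\colon\{+,-\}^m\to\R$ there is a polynomial $G_\phi$ of weight at most $m$ such that $\EE\,\phi=G_\phi(q)$ for every symmetric formal walk.
\end{prop}

\begin{proof}
By \cref{q:Pr}, it suffices to express each $q(\alpha)$ by a polynomial of weight at most~$|\alpha|$ that does not depend on the walk. We use induction on the length. Among the finitely many compositions of a given length and weight, we proceed in lexicographic order.

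If $\alpha$ is empty, take $1$. If $\alpha\in\E$, take $z_\alpha$. If $\alpha$ is Lyndon of odd length, use \cref{lem:rel}(ii). Otherwise $\alpha$ has Lyndon factors $\lambda^1,\dots,\lambda^k$ with $k\ge2$. By (L2) and \cref{lem:rel}(i), the product $q(\lambda^1)\dotsm q(\lambda^k)$ is a positive multiple of $q(\alpha)$, plus terms $q(\gamma)$ in which $|\gamma|=|\alpha|$ and $\gamma$ is shorter than $\alpha$ or is a smaller rearrangement of it. Solving for $q(\alpha)$ completes the induction.
\end{proof}

\subsection{Algebraic independence}

We next show that actual random walks satisfy no further relations. Let $\Pi_d$ be the hyperplane $x_1+\dots+x_d=0$ in $\R^d$. A point of $\Pi_d$ is \emph{generic} if no nonempty proper subset of its coordinates has sum zero. For a composition $\beta$ of weight $d$ and a generic point $x$, let
\[
J_\beta(x)=\bigl|\{\sigma\in\mathcal S_d\colon x_{\sigma(1)}+\dots+x_{\sigma(i)}>0\text{ for all }i\in\Sigma(\beta)\setminus\{d\}\}\bigr|.
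\]
This function is locally constant, and its definition involves $\ell(\beta)-1$ inequalities.

\begin{lem}\label{lem:jump}
The functions $J_\lambda(x)-J_\lambda(-x)$, where $\lambda\in\E$ and $|\lambda|=d$, are linearly independent on the generic points of $\Pi_d$.
\end{lem}

\begin{proof}
Let $a=(a_1,\dots,a_\ell)$ be a composition of weight $d$ with $\ell\ge2$. Partition $[d]$ into blocks $B_1,\dots,B_\ell$ with $|B_i|=a_i$. Choose $x^0\in\Pi_d$ such that a subset of its coordinates has sum zero if and only if it is a union of blocks. Fix a small $\delta>0$. For $\eta\in\{\pm1\}^{\ell-1}$, obtain $x^\eta\in\Pi_d$ from $x^0$ by adding $\eta_i\delta^{\ell-i}$ to one coordinate in $B_i$ for each $i<\ell$, and subtracting the total from one coordinate in $B_\ell$. These points are generic. Define
\[
\Delta_af=\sum_\eta\eta_1\dotsm\eta_{\ell-1}\,f(x^\eta).
\]
For a nonempty proper subset $I$ of $[d]$, the sign of $\sum_{i\in I}x^\eta_i$ is as follows.
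\begin{itemize}[itemsep=3pt]
\item If $I$ is not a union of blocks, it does not depend on $\eta$.
\item If $I$ is a union of blocks not containing $B_\ell$, it is $\eta_i$, where $i$ is the largest index of a block inside $I$.
\item If $I$ is a union of blocks containing $B_\ell$, it is $-\eta_i$, where $i$ is the largest index of a block outside $I$.
\end{itemize}
So each inequality in $J_\beta$ involves at most one $\eta_i$. A permutation $\sigma$ contributes to $\Delta_aJ_\beta$ only if its inequalities involve all of $\eta_1,\dots,\eta_{\ell-1}$. Therefore
\begin{equation}\label{jump:short}
\Delta_aJ_\beta=0\quad\text{if }\ell(\beta)<\ell.
\end{equation}

Suppose that $\ell(\beta)=\ell$. A contributing $\sigma$ must list the blocks one after another, with sizes $\beta_1,\dots,\beta_\ell$. Its $\ell-1$ inequalities involve distinct $\eta_i$ if and only if the indices of the blocks increase up to $\ell$ and then decrease. In that case $\sigma$ contributes $(-1)^k$, where $k$ is the number of blocks after $B_\ell$. These are precisely the orders and signs in the expansion of a right-normed bracket. Hence
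\begin{equation}\label{jump:lie}
\Delta_aJ_\beta=a_1!\dotsm a_\ell!\cdot
\bigl(\text{the coefficient of $\beta$ in }[a_1,[a_2,\dots,[a_{\ell-1},a_\ell]\dotsm]]\bigr).
\end{equation}

By inclusion-exclusion, $J_\lambda(-x)$ equals $(-1)^{\ell(\lambda)-1}J_\lambda(x)$ plus a combination of functions $J_\beta(x)$ with $\ell(\beta)<\ell(\lambda)$. For $\lambda\in\E$, it follows that $J_\lambda(x)-J_\lambda(-x)$ equals $2J_\lambda(x)$ plus such a combination. Suppose that
\[
\sum_\lambda c_\lambda\bigl(J_\lambda(x)-J_\lambda(-x)\bigr)=0
\]
is a nontrivial relation, and let $\ell$ be the greatest length of any $\lambda$ with $c_\lambda\ne0$. Apply $\Delta_a$ for every $a$ of length $\ell$ and weight $d$. By \cref{jump:short,jump:lie}, the combination of words $\sum_{\ell(\lambda)=\ell}c_\lambda\lambda$ is orthogonal to every right-normed bracket, for the inner product in which words are orthonormal. So it is orthogonal to every Lie polynomial. Let $\lambda$ be the lexicographically largest word occurring in it. Pairing with the Lie polynomial in (L3) gives $c_\lambda=0$, a contradiction.
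\end{proof}

\begin{prop}\label{prop:indep}
If a polynomial $G$ in the variables $z_\lambda$, $\lambda\in\E$, satisfies $G(q_\mu)=0$ for every symmetric law $\mu$, then $G=0$.
\end{prop}

\begin{proof}
Suppose that $G$ is a counterexample of least total degree. It is not constant. Let $d$ be the greatest weight of a variable that occurs in $G$. Fix a symmetric law $\mu$. For further symmetric laws $\mu_1,\dots,\mu_d$ and small $t_1,\dots,t_d\ge0$, the measure
\[
\mu_t=\mu+\sum_{i=1}^dt_i(\mu_i-\mu)
\]
is a symmetric law. Hence the polynomial $G(q_{\mu_t})$ in $t_1,\dots,t_d$ vanishes identically. We examine its coefficient of $t_1\dotsm t_d$.

The value of a monomial $z_{\lambda^1}\dotsm z_{\lambda^k}$ at $q_{\mu_t}$ is the probability of the following event: for $k$ independent walks with $|\lambda^1|,\dots,|\lambda^k|$ steps, the $j$th walk is positive at all times in $\Sigma(\lambda^j)$. To extract the coefficient of $t_1\dotsm t_d$, we select $d$ distinct steps in order, give the $i$th of them the signed law $\mu_i-\mu$, give the others the law $\mu$, and sum over all selections. Expanding the differences $\mu_i-\mu$, we find that
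\begin{equation}\label{Psi}
\int\Psi(x)\,\mu_1(dx_1)\dotsm\mu_d(dx_d)=0,
\end{equation}
where $\Psi$ does not depend on $\mu_1,\dots,\mu_d$ and is a linear combination of probabilities of the above events. In each of these probabilities, some steps are equal to $\pm x_i$ with independent fair signs, each index $i$ being used at most once, and all other steps have law $\mu$. The terms that use all $d$ indices occur once for each selection, with the coefficient of the monomial in $G$.

A partial sum that contains a step with law $\mu$ vanishes with probability zero. So $\Psi$ is continuous off the hyperplanes $\sum_{i\in I}\pm x_i=0$, where $\emptyset\ne I\subseteq[d]$. It is also even in each coordinate. Letting $\mu_i$ concentrate near $\pm x_i$ in \cref{Psi}, we see that $\Psi=0$ off these hyperplanes.

Now let $x$ lie on $\Pi_d$ and on none of the other hyperplanes. We compute the jump of $\Psi$ at $x$ as $x_1+\dots+x_d$ passes from negative to positive. A term can jump only if one of its partial sums is $\pm(x_1+\dots+x_d)$. No walk has more than $d$ steps. So one factor $z_\lambda$ with $|\lambda|=d$ must carry exactly the $d$ selected steps, and their signs must be all positive or all negative. Summed over the orders of the steps, these two cases jump by $2^{-d}J_\lambda(x)$ and $-2^{-d}J_\lambda(-x)$, times the value of the other factors at $q_\mu$. As the total jump is zero,
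\[
\sum_{\lambda\in\E,\ |\lambda|=d}\frac{\partial G}{\partial z_\lambda}(q_\mu)\,\bigl(J_\lambda(x)-J_\lambda(-x)\bigr)=0.
\]
Such points $x$ are dense in $\Pi_d$, so this holds at every generic point. By \cref{lem:jump}, each of these partial derivatives vanishes at $q_\mu$. Since $\mu$ was arbitrary and one of the derivatives is a nonzero polynomial, this contradicts the choice of $G$.
\end{proof}

The two propositions together give the statement needed in \cref{sec:main}.

\begin{cor}\label{cor:formal}
If $\phi$ is distribution-free with value $c$, then $\EE\,\phi=c$ for every symmetric formal walk.
\end{cor}

\begin{proof}
The polynomial $G_\phi-c$ vanishes at $q_\mu$ for every symmetric law $\mu$. Thus $G_\phi=c$ by \cref{prop:indep}, and \cref{prop:reduce} applies.
\end{proof}

\begin{proof}[Proof of \cref{thm:free}]
Existence and uniqueness of $G_\phi$, and the criterion for being distribution-free, follow from \cref{prop:reduce,prop:indep}. By \cref{lem:rel}(i) and \cref{q:Pr}, every monomial of weight at most $m$ equals $G_\phi$ for some $\phi$. So $\phi\mapsto G_\phi$ is a linear map from a space of dimension $2^m$ onto a space of dimension $N_m$. The preimage of the constants has dimension $2^m-N_m+1$.

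Let $E(x)$ and $O(x)$ be the products of $(1-x^{|\lambda|})^{-1}$ over the Lyndon compositions of even and of odd length, respectively. By (L1),
\[
\prod_{\lambda\text{ Lyndon}}\frac1{1-s^{\ell(\lambda)}x^{|\lambda|}}=\frac1{1-sx/(1-x)}.
\]
Taking $s=1$ and $s=-1$ gives
\[
E(x)O(x)=\frac{1-x}{1-2x}
\quad\text{and}\quad
\frac{E(x)O(x^2)}{O(x)}=1-x.
\]
Multiplying these equations, we obtain
\[
\sum_{m\ge0}N_mx^m=\frac{E(x)}{1-x}=\frac1{\sqrt{(1-2x)\,O(x^2)}}.
\]
The function $O(x^2)$ is analytic and nonzero for $|x|<1/\sqrt2$. Singularity analysis at $x=1/2$ yields $N_m\sim2^m/\sqrt{\pi m\,O(1/4)}$; see \cite[Chapter VI]{FS09}.
\end{proof}

The values $N_1,\dots,N_6$ are $1,1,2,3,6,11$. For $m=3$, the only parameter is $z=q(1,2)$, and the reduction gives
\begin{equation}\label{ex:three}
\begin{aligned}
\Pr(+++)&=\tfrac5{16},&\qquad \Pr(++-)&=\tfrac1{16},\\
\Pr(+-+)&=z-\tfrac5{16},&\qquad \Pr(+--)&=\tfrac7{16}-z.
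\end{aligned}
\end{equation}

\section{A proof for \cref{thm:main}}\label{sec:main}

We attach a formal walk to each specialization of the symmetric functions.

\begin{thm}\label{thm:descent}
Let $\zeta\colon\Lambda\to\R$ be an algebra homomorphism with $\zeta(h_1)=1$. There is a formal walk such that, for all $m\ge1$ and $e\in\{+,-\}^m$,
\begin{equation}\label{Pr:ribbon}
\Pr(e)=\sum_{\substack{w\in\{\U,\D\}^{2m-1}\\ \sgn_m(w)=e}}\zeta(r_w).
\end{equation}
It is symmetric if $\zeta$ vanishes on $\I$.
\end{thm}

\begin{proof}
Put $c_j=\zeta(h_j)$ and $H(s)=\sum_{j\ge0}c_js^j$, so that $c_0=c_1=1$. Let $R=\R[T,T^{-1},y]$. Define a homomorphism from $R$ to the formal Laurent series in $s$ by
\[
\theta(T)=1/H(s)
\quad\text{and}\quad
\theta(y)=1/s.
\]
Consider the algebra
\[
A=\{f\in yR\colon\theta(f)\text{ has no negative powers of }s\},
\]
and let $\varepsilon(f)$ be the constant term of $\theta(f)$. Then $\varepsilon\colon A\to\R$ is a homomorphism.

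First, we construct the decomposition of $A$. For $j\ge0$, let
\[
g_j=y^{j+1}-T\sum_{i=0}^jc_{j-i}\,y^{i+1}.
\]
We have $\theta(g_j)=H(s)^{-1}\sum_{i>j}c_is^{i-j-1}$. Hence $T^kg_j\in A$ and $\varepsilon(T^kg_j)=c_{j+1}$ for every integer $k$. The elements $T^kg_j$ are linearly independent, because their terms $T^ky^{j+1}$ of lowest degree in $T$ are distinct.

We claim that if $f\in A$ involves only the powers $T^a,\dots,T^b$, then $f$ is a combination of the $T^kg_j$ with $a\le k<b$. Indeed, subtracting such elements removes the powers $T^a,\dots,T^{b-1}$ one after another. What remains is an element $T^bf_0(y)$ of $A$, where $f_0$ is a polynomial without constant term. If $f_0\ne0$, then its image under $\theta$ has a pole, so $f_0=0$. The claim shows that $A=A_+\oplus A_-$, where
\begin{align*}
A_+&=\operatorname{span}\{T^kg_j\colon k<0\}=A\cap\R[T^{-1},y],\\
A_-&=\operatorname{span}\{T^kg_j\colon k\ge0\}=A\cap\R[T,y].
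\end{align*}
The descriptions on the right show that both summands are subalgebras.

Second, we describe multiplication by $g_0=y(1-T)$. From $yg_j=g_{j+1}+c_{j+1}Ty$, we obtain
\[
g_0g_j=g_{j+1}+T(c_{j+1}g_0-g_{j+1}).
\]
On the span of $g_0,g_1,\dots$, define linear maps $M_\U$ and $M_\D$ by
\[
M_\U g_j=g_{j+1}
\quad\text{and}\quad
M_\D f=\varepsilon(f)g_0-M_\U f.
\]
For a word $w=w_1\dotsm w_k$, put $f_w=M_{w_k}\dotsm M_{w_1}g_0$. Then
\begin{equation}\label{step}
g_0f_w=f_{w\U}+Tf_{w\D}.
\end{equation}
Moreover, $f_{v\U}+f_{v\D}=\varepsilon(f_v)g_0$, and hence $f_{v\U w}+f_{v\D w}=\varepsilon(f_v)f_w$. Also $\varepsilon(f_{\U^{j-1}})=c_j$. Thus the numbers $\varepsilon(f_w)$ satisfy the same recursion as the numbers $\zeta(r_w)$ in \cref{ribbon}. Therefore
\begin{equation}\label{mass}
\varepsilon(f_w)=\zeta(r_w).
\end{equation}

Third, take $\kappa=T^{-1}g_0^2$, so that $\varepsilon(\kappa)=1$. For a word $w$ of length $2j-1$, put
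\[
\widehat f_w=T^{\des(w)-j}f_w=T^{-(\hgt(w)+1)/2}f_w.
\]
This element lies in $A_+$ if $\hgt(w)>0$, and in $A_-$ if $\hgt(w)<0$. By \cref{step},
\[
\kappa=\widehat f_\U+\widehat f_\D
\quad\text{and}\quad
\kappa\widehat f_w=\sum_{v\in\{\U,\D\}^2}\widehat f_{wv}.
\]
By induction on $m$, the element $P_{e_m}(\kappa P_{e_{m-1}}(\dotsm\kappa P_{e_1}(\kappa)\dotsm))$ is the sum of $\widehat f_w$ over the words $w$ of length $2m-1$ with $\sgn_m(w)=e$. Applying $\varepsilon$ and \cref{mass} proves \cref{Pr:ribbon}.

Finally, if $\zeta$ vanishes on $\I$, then $\zeta\circ\omega=\zeta$. So $\zeta(r_w)=\zeta(r_{\bar w})$, and the formal walk is symmetric.
\end{proof}

\begin{remark}
If $\zeta(h_j)=1/j!$, then $\theta(T)=e^{-s}$. In this case $\theta(A)$ consists of the Laplace transforms of the compactly supported piecewise polynomial functions with integer breakpoints, and $g_0$ corresponds to the uniform density on $[0,1]$. Thus \cref{thm:descent} extends to all specializations the description of descents given by Stanley's map~\cite{Sta77}.
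\end{remark}

\begin{thm}\label{thm:congr}
If $\phi\colon\{+,-\}^m\to\R$ is distribution-free with value $c$, and $n\ge2m$, then
\[
\sum_{w\in\{\U,\D\}^{n-1}}\phi\bigl(\sgn_m(w)\bigr)\,r_w\equiv c\,p_1^n\pmod{\I}.
\]
\end{thm}

\begin{proof}
Since $r_wp_1=r_{w\U}+r_{w\D}$, it suffices to treat $n=2m$. Write the difference of the two sides as a polynomial in the power sums. By \cref{thm:descent,cor:formal}, it vanishes when $p_1=1$, the even power sums are $0$, and the other odd power sums are arbitrary real numbers. As it is homogeneous, it belongs to $\I$.
\end{proof}

We can now finish the proof of the main theorem.

\begin{proof}[Proof of \cref{thm:main}]
Take the inner product of the congruence in \cref{thm:congr} with $F_X$. Since $F_X\in\Gamma$ is orthogonal to $\I$, \cref{gessel} gives
\[
\sum_{\pi\in X}\phi\bigl(\sgn_m(\sig(\pi))\bigr)=c\,\langle F_X,p_1^n\rangle=c\,|X|.
\]
The last sentence of the theorem follows from \cref{arcsine}, with $k=m=\floor{n/2}$ for the ballot members.
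\end{proof}

\begin{remark}\label{rem:WZ}
The ballot case alone has a shorter explanation, which we do not use. Let $B$ be $1$ plus the sum of $r_w$ over all ballot signatures $w$. Wang and Zhao~\cite{WZ20} cut a permutation just before its first lowest position or just after its last one. Making the same two cuts in a signature and using \cref{ribbon} gives
\[
\omega(B)\,B=\frac{1+p_1}{1-p_1}.
\]
Modulo $\I$, the left side is $B^2$, and one may take the square root.
\end{remark}

\section{Ballot members of odd families}\label{sec:count}

We recall the descent generating functions that we need.
\begin{itemize}[itemsep=3pt]
\item For the standard tableaux of shape $\nu$, it is the Schur function $s_\nu$; see \cite{Ges84}.
\item For the sorting networks on $r$ wires, it is $s_{(r-1,\dots,1)}$; see \cite{Sta84,EG87}.
\item For the permutations with $m_k$ cycles of length $k$ for each $k$, it is the product of plethysms $\prod_kh_{m_k}[L_k]$. Here $L_k=\frac1k\sum_{d\mid k}\mob(d)\,p_d^{k/d}$ and $\mob$ is the M\"obius function; see Gessel and Reutenauer~\cite{GR93}.
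\item For the permutations $\pi\in\mathcal S_n$ with $\Pk(\pi^{-1})=K$, it is the sum $R_K$ of the ribbons $r_w$ over the signatures $w$ with peak set $K$. Bergeron, Hivert and Thibon~\cite{BHT04} showed that these sums, the commutative images of the peak classes, lie in $\Gamma$.
\end{itemize}
Let $\Odd_n$ be the set of odd order permutations in $\mathcal S_n$. Its descent generating function has been studied by Adin, Heged\H{u}s and Roichman~\cite{AHR25}. We only need it modulo~$\I$.

\begin{lem}\label{lem:odd}
For $n\ge1$, we have $F_{\Odd_n}\equiv u_{\floor{n/2}}\,p_1^n\pmod\I$.
\end{lem}

\begin{proof}
Summing the formula of Gessel and Reutenauer over the cycle types with odd parts gives
\[
1+\sum_{n\ge1}F_{\Odd_n}
=\exp\Biggl(\sum_{k\text{ odd}}\ \sum_{j\ge1}\ \sum_{d\mid k}\frac{\mob(d)}{jk}\,p_{jd}^{k/d}\Biggr).
\]
The terms with $j$ even lie in $\I$. In the others, put $a=jd$ and $l=k/d$. The exponent becomes
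\[
\sum_{a,\,l\text{ odd}}\frac{p_a^l}{al}\sum_{d\mid a}\mob(d)=\sum_{l\text{ odd}}\frac{p_1^l}l.
\]
Its exponential is $(1+p_1)(1-p_1^2)^{-1/2}=\sum_{n\ge0}u_{\floor{n/2}}\,p_1^n$.
\end{proof}

\begin{proof}[Proof of \cref{thm:count}]
All hook lengths of a staircase are odd, so no border strip of even size can be removed from it. By the Murnaghan--Nakayama rule, its Schur function lies in $\Gamma$. Thus the staircase tableaux and the sorting networks are odd families. Each has $n!/H(\nu)$ members, where $\nu=(r-1,\dots,1)$ and $H(\nu)=1^{r-1}3^{r-2}\dotsm(2r-3)$. \Cref{thm:main} gives (a) and the sufficiency in (b). Conversely, if $b_n/H(\nu)$ is an integer, then $H(\nu)$ is odd because $b_n$ is odd. A partition with no hook of length $2$ is a staircase. This proves (b).

If $\rho$ has distinct odd parts, then the descent generating function of its class is $\prod_iL_{\rho_i}\in\Gamma$. The class has $n!/z(\rho)$ members, so $b_n/z(\rho)$ of them are ballot. Conversely, if $b_n/z(\rho)$ is an integer, then $z(\rho)=\prod_kk^{m_k}m_k!$ is odd. This forces the parts of $\rho$ to be odd and distinct, and proves (c).

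For (d), we may assume that $K$ is the peak set of some permutation in $\mathcal S_n$. Since $R_K\in\Gamma$, the permutations with inverse peak set $K$ form an odd family, and a proportion $b_n/n!$ of them are ballot. On the other hand, by \cref{gessel,lem:odd}, the number of $\pi\in\Odd_n$ with $\Pk(\pi)=K$ is
\[
\langle F_{\Odd_n},R_K\rangle=\frac{b_n}{n!}\,\langle p_1^n,R_K\rangle.
\]
Here $\langle p_1^n,R_K\rangle$ counts all permutations with peak set $K$. Since $\Odd_n$ is closed under inversion, (d) follows.
\end{proof}

For $r=3,4,5,6$, the numbers of ballot sorting networks are $1$, $5$, $189$ and $61347$. Among the $16$ networks on four wires, the ballot ones are
\[
123121,\quad123212,\quad132312,\quad231213,\quad231231.
\]
Odd families do not all have the same distribution of sign sequences. For these $16$ networks the parameter in \cref{ex:three} is $z=3/8$, while for $\mathcal S_6$ it is $z=251/720$.

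Taking $\rho=(2m+1)$ in (c) and $K=\{2,4,\dots,2m\}$ in (d) gives two further formulas.

\begin{cor}
In $\mathcal S_{2m+1}$, the number of ballot cycles of full length is $(2m-1)!!^2$. The number of ballot permutations whose inverse has signature $(\U\D)^m$ is $u_m$ times the tangent number $E_{2m+1}$, which counts the permutations with that signature.
\end{cor}

The equality in \cref{thm:BDN} also acquires a meaning in terms of representations. Comparing \cref{thm:congr} with \cref{lem:odd} gives the following.

\begin{cor}
Consider the two representations of $\mathcal S_n$ whose Frobenius characteristics are $F_{\Odd_n}$ and the sum of $r_w$ over the ballot signatures of length $n-1$. Both characters equal $b_n$ at the identity and vanish on all other permutations of odd order. In particular, the two representations have the same Brauer character modulo~$2$.
\end{cor}

Finally, we turn to infinite sequences. A random sequence $Y_1,Y_2,\dots$ of letters $\U$ and $\D$ is \emph{one-dependent} if $(Y_j)_{j<i}$ is independent of $(Y_j)_{j>i}$ for every $i$.

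\begin{cor}\label{cor:onedep}
For a stationary one-dependent sequence, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=3pt]
\item Its law is invariant under exchanging $\U$ and $\D$.
\item For every $m$ and every distribution-free $\phi\colon\{+,-\}^m\to\R$ with value $c$, the expectation of $\phi(\sgn_m(Y_1\dotsm Y_{2m-1}))$ is $c$.
\item For every $m\ge1$, the word $Y_1\dotsm Y_{2m-1}$ is ballot with probability $u_m$.
\end{enumerate}
\end{cor}

\begin{proof}
Define $\zeta\colon\Lambda\to\R$ by $\zeta(h_j)=\PP(Y_1\dotsm Y_{j-1}=\U^{j-1})$. By stationarity and one-dependence, the probabilities of words satisfy the recursion in \cref{ribbon}. So every word $w$ occurs as a prefix with probability $\zeta(r_w)$. If (i) holds, then the formal walk in \cref{thm:descent} is symmetric, and \cref{cor:formal} gives (ii). By \cref{arcsine}, (ii) implies~(iii).

Assume (iii). Let $B_m$ be the sum of $r_w$ over the ballot words of length $2m-1$. By \cref{ribbon}, the coefficient of $p_{2m}$ in $r_w$ is $(-1)^{\des(w)}/(2m)$. By the classical ballot theorem, its coefficient in $B_m$ is therefore
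\[
\frac1{2m}\sum_{d=0}^{m-1}(-1)^d\biggl(\binom{2m-1}{d}-\binom{2m-1}{d-1}\biggr)
=\frac{(-1)^{m-1}}{2m^2}\binom{2m-2}{m-1}\ne0.
\]
By \cref{thm:congr}, $B_m-u_mp_1^{2m}$ lies in $\I$, and by (iii) it is annihilated by $\zeta$. Each of its monomials other than $p_{2m}$ is divisible by some $p_{2k}$ with $k<m$. Induction on $m$ now gives $\zeta(p_{2m})=0$ for all $m$. Hence $\zeta(r_w)=\zeta(r_{\bar w})$ for all $w$, which is (i).
\end{proof}

\end{document}
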